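\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\step}[2]{\medskip\noindent\underline{\textbf{Step #1:}} \textit{#2}\ }

\title{\textsc{Non-smooth saddle-node bifurcations without large parameters or Diophantine conditions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study saddle-node bifurcations of quasiperiodically forced interval maps $(\theta,x)\mapsto(\theta+\omega,F(x)-\beta g(\theta))$. J\"ager proved that a strange non-chaotic attractor is created if $g$ has a sharp peak, $\omega$ is Diophantine and $F$ is strongly nonlinear. We show that for concave $F$ and piecewise convex $g$ the last two assumptions can both be dropped. In particular, the bifurcation in J\"ager's arctan-family is non-smooth for every irrational $\omega$ and every value of the nonlinearity parameter. When $g$ has a single corner, we also find the arithmetic threshold for the existence of sink-source-orbits.

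For general Lipschitz forcing with a sharp peak, we replace the Diophantine condition in J\"ager's theorem by $\sup_k q_k^{-1}\log q_{k+1}<\infty$, and we show that this condition is necessary. The sufficiency proof also covers smooth forcing with a non-degenerate maximum.
\end{abstract}

\tableofcontents

\section{Introduction}

Strange non-chaotic attractors (SNA) entered the theory of quasiperiodically forced (qpf) systems through the work of Herman \cite{He} and of Grebogi, Ott, Pelikan and Yorke \cite{GOPY}; see also \cite{Ke}. One source of such attractors is the \emph{non-smooth saddle-node bifurcation}, in which an attracting and a repelling invariant curve collide only over a set of measure zero.

J\"ager \cite[Theorem 2.7]{J} gave a criterion for this phenomenon which does not rely on a linear structure. It asks for a Lipschitz forcing function with a sharp peak, a Diophantine rotation number, and very strong expansion and contraction in the fibres. Building on this and on Bjerkl\"ov's study of the Harper map \cite{Bj}, Fuhrmann \cite{Fu} obtained $\mathcal C^2$-open conditions over tori of any dimension. These again involve a Diophantine condition and a large parameter. Whether the bifurcation in the basic example becomes smooth below some critical strength of the nonlinearity is asked in \cite[Remark 2.8(c)]{J}.

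More is known for systems with additional structure. Piecewise affine fibre maps with a constant branch, which are not invertible, can be treated for all irrational frequencies \cite{MT}. For linear cocycles there are Herman's subharmonicity method and, in finite smoothness and at large coupling, results for Brjuno and weakly Liouvillean frequencies \cite{Yo,LK}. Jitomirskaya and Kachkovskiy proved localisation at all couplings, with a sharp arithmetic transition, for Schr\"odinger operators with monotone and hence discontinuous potentials \cite{JK1,JK2}. For the almost Mathieu operator such a transition was established in \cite{AYZ}.

Our aim is to determine how much of the two quantitative assumptions in J\"ager's theorem is really needed.

\subsection{Overview}

Let $q_k$ be the continued fraction denominators of $\omega$ and put
\[
\kappa(\omega)=\limsup_{k\to\infty}\frac{\log q_{k+1}}{q_k}.
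\]
Diophantine numbers have $\kappa(\omega)=0$. For the fibre maps
\begin{equation}\label{atan}
F_\alpha(x)=\frac{\arctan(\alpha x)}{\arctan\alpha}
\end{equation}
and a forcing function with a sharp peak, the answer is as follows.
\begin{center}
\begin{tabular}{l|l}
forcing $g$ & the bifurcation is non-smooth\\ \hline
piecewise convex & for all irrational $\omega$ and all $\alpha>0$\\
piecewise $\mathcal C^2$ & for all irrational $\omega$ and all $\alpha\ge\alpha_0(g)$\\
Lipschitz & for large $\alpha$ if $\kappa(\omega)<\infty$, but not for generic $g$ if $\kappa(\omega)=\infty$
\end{tabular}
\end{center}
The first line contains the main example $g(\theta)=1-\sin(\pi\theta)$ of \cite{J}.

The precise statements are in Section \ref{results}. Section \ref{tools} collects tools, and Section \ref{neutral} proves the first two lines of the table. Section \ref{transition} deals with the arithmetic threshold for sink-source-orbits. Sections \ref{strong} and \ref{liouville} prove the two halves of the last line.

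\subsection{Basic definitions and notations}

Let $X=[0,R]$ and let $F:X\to X$ be $\mathcal C^1$ with $F'>0$ and $F(0)=0$. Let $g:\T^d\to[0,1]$ be continuous with maximum $1$, and suppose that the rotation by $\omega$ on $\T^d$ is minimal. We consider
\[
T_\beta(\theta,x)=(\theta+\omega,\,F(x)-\beta g(\theta)),\qquad\beta\ge0 .
\]
When necessary, $F$ is continued linearly to $x<0$; negative values then remain negative. We write $\theta_n=\theta+n\omega$. An \emph{orbit over $\theta$} is a sequence with $x_{n+1}=F(x_n)-\beta g(\theta_n)$.

Let $K_\beta$ be the union of all two-sided orbits in $\T^d\times X$. This set is compact, and if it is non-empty it meets every fibre. The \emph{critical parameter} is
\[
\beta_c=\max\{\beta\ge0\mid K_\beta\neq\emptyset\}.
\]
In the setting of \cite[Theorem 2.1]{J} this is the parameter of the saddle-node bifurcation. A \emph{subsolution} is a sequence in $X$ with $x_{n+1}\le F(x_n)-\beta g(\theta_n)$ for all $n\ge0$, or a function of $\theta$ which produces such sequences. If one exists, the orbit of $x_0$ stays in $X$, so that $\beta\le\beta_c$.

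An \emph{invariant graph} is a measurable $\chi:\T^d\to X$ with $\chi(\theta+\omega)=F(\chi(\theta))-\beta g(\theta)$. Its Lyapunov exponent is $\lambda(\chi)=\int\log F'(\chi(\theta))\,d\theta$. If $\chi$ is not a.e.\ equal to a continuous function, it is an \emph{SNA} when $\lambda(\chi)<0$ and a \emph{strange non-chaotic repeller} (SNR) when $\lambda(\chi)>0$. As in \cite{J}, a two-sided orbit is a \emph{sink-source-orbit} if
\[
\limsup_{n\to\infty}\frac1n\sum_{i=1}^n\log F'(x_{-i})<0<\liminf_{n\to\infty}\frac1n\sum_{i=0}^{n-1}\log F'(x_i).
\]

We abbreviate $K=K_{\beta_c}$ and $h=\beta_cg$. The upper and lower bounding graphs of $K$ are denoted by $\ph$ and $\psi$. They are invariant, and upper and lower semi-continuous, respectively.

On $\T^1$, $\|\theta\|$ is the distance from $0$. Recall that
\begin{equation}\label{cf}
\frac1{2q_{k+1}}<\|q_k\omega\|<\frac1{q_{k+1}},\qquad \|n\omega\|\ge\|q_k\omega\|\quad\text{for }0<|n|<q_{k+1}.
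\end{equation}
Thus $\kappa(\omega)<\infty$ holds exactly when, for some $B>0$,
\begin{equation}\label{B}
\|n\omega\|\ge e^{-Bn}\qquad\forall n\ge1 .
\end{equation}
The letters $c$ and $C$ stand for positive constants which may change from line to line.

\subsection{The mechanism}

Suppose that the bifurcation produces a neutral graph, and compare its orbits over $\theta$ and $\theta\pm t$. As long as the base orbit stays at distance $t$ from the corners of $g$, the concavity of $F$ and the convexity of $g$ contribute second order terms of the same sign. The corners interrupt this only at a set of times of density $O(t)$. We treat these interruptions as a perturbation of small rank, so that their size plays no role. This forces the difference quotients of the graph to be bounded in measure, which turns out to be incompatible with the sign of the second order terms. No estimate on individual returns is needed, and therefore no arithmetic condition appears.

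\section{Statement of the main results and applications}\label{results}

\subsection{A general setting for the bifurcation}

Our concavity assumption is
\begin{equation}\label{F}
F\text{ is }\mathcal C^2,\qquad F(R)=R,\qquad F''<0\text{ on }(0,R).
\end{equation}
The following alternative is known under slightly different hypotheses \cite[Theorem 2.1]{J}, \cite[Theorem 6.1]{AJ}. A proof is included in Section \ref{tools}.

\begin{lem}\label{dich}
Assume \eqref{F}. Then $\beta_c>0$, $K\subseteq\T^d\times J$ for a compact interval $J\subset(0,R)$, and $\ph=\psi$ on a residual set. Moreover, one of the following holds.
\begin{itemize}
\item $\ph=\psi$ a.e.\ and $\lambda(\ph)=0$ \emph{(smooth bifurcation)}.
\item $\ph>\psi$ a.e., $\ph$ is an SNA and $\psi$ is an SNR \emph{(non-smooth bifurcation)}.
\end{itemize}
\end{lem}

\subsection{Non-smooth bifurcations for all rotation numbers}

We call $g$ \emph{piecewise convex} if $[0,1]^d$ is a finite union of $d$-dimensional convex polytopes on each of which $g$ is convex. Continuous piecewise affine functions are examples.

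\begin{thm}\label{A}
Suppose $F$ satisfies \eqref{F} and $g$ is piecewise convex and non-constant. Then the bifurcation is non-smooth for every minimal rotation of $\T^d$.
\end{thm}

Convexity can be traded for a large parameter which does not depend on $\omega$.

\begin{thm}\label{A2}
Suppose that $\T^1$ is a finite union of closed arcs on each of which $g$ is $\mathcal C^2$, and that both one-sided derivatives of $g$ are non-zero wherever $g=1$. Then there is $\alpha_0(g)$ such that the bifurcation is non-smooth for $F=F_\alpha$ on $[0,1]$, for all $\alpha\ge\alpha_0(g)$ and all irrational $\omega$.
\end{thm}

In \cite{J}, non-smoothness is deduced from the existence of a sink-source-orbit. Such orbits do depend on the arithmetic of $\omega$.

\begin{thm}\label{Bthm}
Let $d=1$, assume \eqref{F}, and let $g$ be Lipschitz, non-constant and convex on $(0,1)$. Put $\lambda^+=\lambda(\psi)$ and $\lambda^-=-\lambda(\ph)$, which are positive by Theorem \ref{A}, and let
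\[
\Lambda=\frac{\lambda^+\lambda^-}{\lambda^++\lambda^-}.
\]
\begin{itemize}
\item[(a)] If $\kappa(\omega)<\Lambda$, then $\ph(0)=\psi(0)$, and the orbit of $(0,\ph(0))$ is the unique sink-source-orbit in $K$.
\item[(b)] If $\kappa(\omega)>\Lambda$, then $K$ contains no sink-source-orbit.
\end{itemize}
\end{thm}

In particular, (a) applies to every Diophantine $\omega$, however weak the nonlinearity is.

\subsection{The optimal arithmetic condition for general forcing}

Now let $d=1$ and $R=3$. Instead of \eqref{F}, assume that for some $\alpha>1$ and $\gamma\in(0,1/16]$
\begin{equation}\label{S}
\begin{gathered}
\alpha^{-2}\le F'\le\alpha^2,\qquad F'\ge\alpha^{1/2}\text{ on }[0,1/\alpha],\qquad F'\le\alpha^{-1/2}\text{ on }[\gamma,3],\\
F(1/\alpha)\ge1-\gamma,\qquad F(3)\le1+\gamma .
\end{gathered}
\end{equation}
Let $g(0)=1$, let $g$ have Lipschitz constant $L_1$, and put $U=\{g>1-3\gamma\}$. We allow either a \emph{sharp peak},
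\begin{equation}\label{sharp}
g(\theta)\le\max\{1-3\gamma,\,1-L_2\|\theta\|\},
\end{equation}
or a \emph{quadratic peak}. The latter means that $F$ and $g$ are $\mathcal C^2$, $U$ is an arc, and
\begin{equation}\label{quad}
\begin{gathered}
|g''|\le L_1,\qquad g''\le-L_2\text{ on }U,\qquad |F''|\le\alpha^4,\\
\max_{[\gamma,3]}|F''|\le\alpha^{-1/2},\qquad \max_{[0,1/\alpha]}|F''|\le\alpha^{1/10}\min_{[0,1/\alpha]}(F')^2 .
\end{gathered}
\end{equation}

\begin{thm}\label{Cthm}
For all $L_1,L_2,B>0$ there are $\gamma_0,\alpha_0>0$ with the following property. If \eqref{B}, \eqref{S} and one of \eqref{sharp}, \eqref{quad} hold with $\gamma<\gamma_0$ and $\alpha>\alpha_0$, then $K$ contains a sink-source-orbit.
\end{thm}

The hypotheses of \cite[Theorem 2.7]{J} imply \eqref{S} and \eqref{sharp}, and its remaining conclusions follow from the sink-source-orbit as in \cite{J}. That theorem therefore holds whenever $\kappa(\omega)<\infty$. The next result shows that it holds for no other $\omega$. Let $\mathcal G$ be the set of all $g:\T^1\to[0,1]$ with $g(0)=1$ and Lipschitz constant at most $L_1$ which satisfy \eqref{sharp}. It is compact in the uniform metric.

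\begin{thm}\label{D}
Let $d=1$ and $\kappa(\omega)=\infty$.
\begin{itemize}
\item[(a)] If $g$ is Lipschitz, then no $K_\beta$ contains a sink-source-orbit.
\item[(b)] If $F$ satisfies \eqref{F}, $L_1>L_2>0$ and $\gamma\in(0,1/16]$, then the bifurcation is smooth for a residual set of $g\in\mathcal G$.
\end{itemize}
\end{thm}

Part (b) includes the rescaled arctangents to which \cite[Theorem 2.7]{J} is applied in \cite[Section 2.4.1]{J}, with $R$ their positive fixed point.

\subsection{Application to the parameter families}

\subsubsection{The arctan-family}

The map \eqref{atan} satisfies \eqref{F} with $R=1$, and $1-\sin(\pi\theta)$ is convex on $(0,1)$. Hence the threshold suggested in \cite[Remark 2.8(c)]{J} does not exist for this family.

\begin{cor}
For every $\alpha>0$ and every irrational $\omega$, the family
\[
(\theta,x)\mapsto\big(\theta+\omega,\,F_\alpha(x)-\beta(1-\sin(\pi\theta))\big)
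\]
undergoes a non-smooth saddle-node bifurcation. If $\kappa(\omega)=0$, there is a sink-source-orbit at the critical parameter.
\end{cor}

Next, take the forcing $g(\theta)=(1+\cos2\pi\theta)/2$ studied in \cite{Fu}, and write $A=\alpha^{51/50}$. On $[0,1/\alpha]$ we have $F_A'\ge c\alpha^{49/50}$ and $|F_A''|\le C\alpha^{102/50}$. On $[\gamma,3]$ both derivatives are of order $1/A$. Further, $F_A(1/\alpha)$ and $F_A(3)$ tend to $1$. So \eqref{S} and \eqref{quad} hold for small fixed $\gamma$ and large $\alpha$. Consequently, this family has a sink-source-orbit for all large $A$ if and only if $\kappa(\omega)<\infty$.

\subsubsection{The qpf Arnold circle map}

The family
\[
(\theta,x)\mapsto\Big(\theta+\omega,\;x+\frac{\alpha}{2\pi}\sin(2\pi x)-\beta\max\{0,1-\sigma\|\theta\|\}\Big)
\]
is left open in \cite[Section 2.4.3]{J}, because its expansion rate is at most $2$. Theorems \ref{A} and \ref{Bthm} apply to it with $R=1/2$, for all $\alpha\in(0,1)$, all $\sigma>0$ and all irrational $\omega$.

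\subsubsection{The Harper map}

\begin{cor}
Let $V:\T^d\to\mathbb R$ be continuous, piecewise convex and non-constant. For $\mu>0$, let $E(\mu)$ be the top of the spectrum of $(H_\theta u)_n=u_{n+1}+u_{n-1}+\mu V(\theta_n)u_n$. Then the Lyapunov exponent $\mathcal L$ of the Schr\"odinger cocycle at $E(\mu)$ is positive.

Suppose in addition that $d=1$ and that $V$ is Lipschitz and convex on $(0,1)$. If $\kappa(\omega)<\mathcal L$, then $H_0$ has an exponentially decaying eigenfunction with eigenvalue $E(\mu)$. If $\kappa(\omega)>\mathcal L$, no $H_\theta$ has one.
\end{cor}

\begin{proof}
Normalise $V$ to have range $[0,1]$. The function $E$ is convex with $E(0)=2$ and $E(\mu)\ge2+\mu\int V$, so it is strictly increasing. Let $g=V$ and $F(x)=E(\mu)-1/x$. Between its two fixed points, $F$ satisfies \eqref{F} after a translation, and every positive two-sided orbit lies between these points. Through $x_n=u_n/u_{n-1}$, orbits in $K_\beta$ therefore correspond to positive solutions at energy $E(\mu)$ and coupling $\beta$. By Sturm oscillation theory these exist exactly when $E(\mu)\ge E(\beta)$. Hence $\beta_c=\mu$. Since $F'(x_n)=u_{n-1}^2/u_n^2$, Theorem \ref{A} gives $2\mathcal L=\lambda(\psi)=-\lambda(\ph)>0$. Thus $\Lambda=\mathcal L$, and Theorem \ref{Bthm} yields the rest, because an eigenfunction at the top of the spectrum is a multiple of a positive one.
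\end{proof}

\begin{rem}
(a) In Theorem \ref{A}, a sharp peak cannot replace convexity. Let $d=1$ and let $\zeta$ be a tent function at $0$ whose support is disjoint from its translate by $\omega$. For small $s>0$, choose $y$ such that $\chi=y+s\zeta$ satisfies $\int\log F'(\chi)=0$. Define $\beta$ and $g$ by $\beta g=F\circ\chi-\chi(\cdot+\omega)$. Then $g$ is positive and piecewise $\mathcal C^2$, with a sharp peak at its unique maximum, and $\chi$ is a neutral invariant curve. By \eqref{two} below, the bounding graphs of $K_\beta$ agree a.e. They move apart when $\beta$ decreases, so $\beta=\beta_c$ and the bifurcation is smooth.

(b) We do not settle the case $\kappa(\omega)=\Lambda$ of Theorem \ref{Bthm}. Nor do we decide whether cosine forcing produces an SNA when $\kappa(\omega)=\infty$.
\end{rem}

\section{Tools for the proofs}\label{tools}

\textbf{Standing assumption:} In Sections \ref{tools}--\ref{transition}, $F$ satisfies \eqref{F}.

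\subsection{Saddle-node bifurcations: Proof of Lemma \ref{dich}}

If $f$ is measurable and $f(\cdot+\omega)-f$ is bounded, then this difference has integral zero \cite[Lemma 2]{Ke}. Following Keller, apply this to $f=\log(\chi_2-\chi_1)$ for two invariant graphs. Strict concavity yields
\begin{equation}\label{two}
\chi_1<\chi_2\text{ a.e.}\quad\Longrightarrow\quad\lambda(\chi_2)<0<\lambda(\chi_1).
\end{equation}

The constant $R/2$ is a subsolution for small $\beta$, so $\beta_c>0$. An orbit in $K$ which takes the value $0$ or $R$ would force $g$ to vanish along a half-orbit of the rotation. This is impossible, and compactness provides $J$.

If $\inf(\ph-\psi)>0$, then $(\ph+\psi)/2$ is a subsolution for some $\beta>\beta_c$. So the infimum is zero. Since $\ph-\psi$ grows by at most a bounded factor in each step, minimality shows that the open sets $\{\ph-\psi<\eta\}$, $\eta>0$, are dense. Hence $\{\ph=\psi\}$ is residual. By ergodicity it has measure $0$ or $1$.

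If $\ph=\psi$ a.e., then $K$ is uniquely ergodic. If $\lambda(\ph)$ were negative, $K$ would be uniformly attracting, and points slightly below $\psi$ would have two-sided orbits in $X$. If it were positive, the same would hold for points slightly above $\ph$. Both contradict the definition of $K$.

If $\ph>\psi$ a.e., then \eqref{two} gives the signs of the exponents. A continuous representative of $\ph$ would be uniformly attracting. Then $(\ph-\psi)(\theta_n)\to0$ for a.e.\ $\theta$ in some set $\{\ph-\psi<\eta\}$, contradicting Poincar\'e recurrence. The same argument in backward time applies to $\psi$. \qed

\subsection{Comparing orbits}

Let $x_{n+1}=F(x_n)-h_n$ and $\tilde x_{n+1}=F(\tilde x_n)-\tilde h_n$ be two sequences in a compact interval $J\subset(0,R)$. Put
\[
a_n=F'(x_n),\qquad\delta_n=\tilde x_n-x_n,\qquad b_n=F(x_n)+a_n\delta_n-F(\tilde x_n).
\]
Then $c\delta_n^2\le b_n\le C\delta_n^2$. The \emph{weights} of $x$ are the positive numbers determined, up to a common factor, by $w_{n-1}=a_nw_n$. An orbit is a sink-source-orbit exactly when its weights decay exponentially in both directions. The definitions give
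\begin{equation}\label{id}
w_n\delta_{n+1}-w_{n-1}\delta_n=-w_n(b_n+\tilde h_n-h_n).
\end{equation}
For finitely supported $u:\Z\to\mathbb R$ let
\[
\|u\|_w^2=\sum w_nu_n^2,\qquad Q(u)=\sum w_n(u_{n+1}-u_n)^2 .
\]
Multiplying \eqref{id} by $u_n^2$ and summing, we get
\[
\sum w_nu_n^2(b_n+\tilde h_n-h_n)=\sum w_n\delta_{n+1}\big(2u_{n+1}(u_{n+1}-u_n)-(u_{n+1}-u_n)^2\big).
\]
Neighbouring weights are comparable, so the right side is at most $\frac12\sum w_nb_nu_n^2+CQ(u)$. Therefore
\begin{equation}\label{energy}
\sum w_nu_n^2\big(\tfrac12b_n+\tilde h_n-h_n\big)\le CQ(u).
\end{equation}
For the same reason, if $|j-n|\le k$ then
\begin{equation}\label{move}
w_nu_n^2\le2w_nu_j^2+C_k\sum_{|i-n|\le k}w_i(u_{i+1}-u_i)^2 .
\end{equation}

We now isolate the property from which non-smoothness will be derived. For a closed set $S\subset\T^d$, let $S_t$ be its closed $t$-neighbourhood.

\medskip\noindent\textbf{Condition (H).} There are a closed set $S$ with $\mathrm{Leb}(S_t)\le Ct$, a unit vector $v$ and constants $M\ge0$, $M'>2M$ such that:
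\begin{itemize}
\item[(H1)] The function $s\mapsto h(\theta+sv)+Ms^2$ is convex along every segment which avoids $S$.
\item[(H2)] If $|t|$ is small, $x$ and $\tilde x$ are orbits in $K$ over $\theta$ and $\theta+tv$, and $u$ is finitely supported with $u_n=0$ whenever $\theta_n\in S_{|t|}$, then
\[
M't^2\|u\|_w^2\le\sum w_nb_nu_n^2+Ct^2Q(u).
\]
\end{itemize}

\begin{lem}\label{Hconvex}
Under the assumptions of Theorem \ref{A}, condition (H) holds with $M=0$, and (H2) holds for all finitely supported $u$.
\end{lem}

\begin{proof}
Let $S$ be the union of the boundaries of the polytopes. Then (H1) is clear. In the interior of some polytope, $h$ has a point of differentiability with non-zero derivative in some direction $v$. By convexity, $|h(\theta+tv)-h(\theta)|\ge c|t|$ for all small $t$ and all $\theta$ in a ball around this point. If $\theta_i$ lies in this ball, then $|\delta_i|+|\delta_{i+1}|\ge c|t|$. By minimality, every $n$ is therefore within a bounded distance of some $j$ with $b_j\ge ct^2$. Multiply \eqref{move} by $t^2$ and sum over $n$.
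\end{proof}

\begin{lem}\label{Hlarge}
Under the assumptions of Theorem \ref{A2}, condition (H) holds for $\alpha\ge\alpha_0(g)$.
\end{lem}

\begin{proof}
In this proof $c$, $c_1$, $C$ and $k$ depend only on $g$, whereas $C'$ and the required smallness of $t$ may also depend on $\alpha$ and $\omega$. Let $S$ consist of the endpoints of the arcs. As $\beta_c\le1$, (H1) holds with $M=\sup|g''|$. It suffices to prove (H2) with $M'=c\sqrt\alpha$. We use
\[
\frac{|F''(x)|}{F'(x)^2}=2\alpha x\arctan\alpha,\qquad\frac{|F''(x)|}{F'(x)}=\frac{2\alpha^2x}{1+\alpha^2x^2}.
\]
We also use that, for $\rho\le C'$ and small $t$, the inequality $|\delta_j|\ge\rho|t|$ implies $b_j\ge\frac14|F''(x_j)|\rho^2t^2$.

Call $n$ a \emph{summit} if $w_{n\pm1}<8w_n$. Every other $n$ has a neighbour $n'$ with
\[
w_nu_n^2\le\tfrac14w_{n'}u_{n'}^2+2w_n(u_n-u_{n'})^2 .
\]
Hence $\|u\|_w^2\le2\sum_{\text{summits}}w_nu_n^2+C'Q(u)$. In view of \eqref{move}, it is enough to find for each summit $n$ with $\theta_n\notin S_{|t|}$ some $j\in[n,n+k]$ such that
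\begin{equation}\label{gain}
w_jb_j\ge c\sqrt\alpha\,t^2w_n .
\end{equation}

At a summit, $a_n<8$ and $a_{n+1}>1/8$. So $x_n\ge c\alpha^{-1/2}$ and $x_{n+1}\le C\alpha^{-1/2}$, and consequently $h(\theta_n)\ge1-C\alpha^{-1/2}$. Thus $\beta_c\ge1/2$, the point $\theta_n$ is close to a maximum of $g$, and $|\tilde h_n-h_n|\ge2c_1|t|$.

If $|F(\tilde x_n)-F(x_n)|\ge c_1|t|$, then $|\delta_n|\ge c_1|t|/(2a_n)$, and \eqref{gain} holds with $j=n$.

Otherwise $|\delta_{n+1}|\ge c_1|t|$. Let $j>n$ be minimal with $x_j\ge\alpha^{-3/2}$. By the pigeonhole principle, $\|i\omega\|\le1/k$ for some $1\le i\le k$. For suitable $k$ this gives $F(x_{n+i})\ge h(\theta_{n+i})\ge1/4$, so that $x_{n+i}\ge1/(4\alpha)$. Hence $j\le n+k$. As $F(x)\le\alpha x$, we also have $x_j\le C\alpha^{-1/2}$, and therefore $|F''(x_j)|/a_j\ge c\sqrt\alpha$. For $n<i<j$ we have $a_i\ge\alpha/2$ and $|\tilde h_i-h_i|\le C|t|$. Induction gives $|\delta_j|\ge c_1|t|\prod_{n<i<j}(3a_i/4)$. Since $w_j=w_n/(a_{n+1}\cdots a_j)$, this implies \eqref{gain}.
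\end{proof}

\section{Absence of neutral graphs: Proof of Theorems \ref{A} and \ref{A2}}\label{neutral}

By Lemmas \ref{dich}, \ref{Hconvex} and \ref{Hlarge}, both theorems follow from the next statement.

\begin{prop}
If condition (H) holds, then $\lambda(\ph)\ne0$.
\end{prop}

\begin{proof}
Suppose that $\lambda(\ph)=0$. We compare the orbits $x_n=\ph(\theta_n)$ and $\tilde x_n=\ph(\theta_n+tv)$, and write $a_n=a(\theta_n)$, $\delta_n=\delta^t(\theta_n)$ and $b_n=b^t(\theta_n)$.

Let $t>0$ be small and let $u_n=0$ whenever $\theta_n\in S_t$. Put $\Sigma=\frac12\sum w_nu_n^2(b^t+b^{-t})(\theta_n)$. Adding \eqref{energy} for $t$ and $-t$ and using (H1) gives $\Sigma\le2Mt^2\|u\|_w^2+CQ(u)$. On the other hand, (H2) gives $M't^2\|u\|_w^2\le\Sigma+CQ(u)$. Since $M'>2M$, we obtain
\begin{equation}\label{hardy}
\sum w_nu_n^2\big(t^2+\delta^t(\theta_n)^2\big)\le CQ(u).
\end{equation}

\step1{There is a positive $W\in L^1(\T^d)$ with $W(\theta-\omega)=a(\theta)W(\theta)$ a.e.}
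This step borrows from the Thouless formula and from Kotani theory (compare \cite{DS}). For $\eps\in(0,1)$ let $r^{(1)}=a+\eps$ and
\[
r^{(k+1)}(\theta)=\eps+a(\theta)\frac{r^{(k)}(\theta-\omega)}{1+r^{(k)}(\theta-\omega)} .
\]
These functions decrease to a fixed point $r_\eps$ of the recursion, and $\eps<r_\eps\le C$. Put $L(\eps)=\int\log(1+r_\eps)$.

As $\eps\downarrow0$, $r_\eps$ decreases to a fixed point $r_0\ge0$ of the recursion with $\eps=0$. The set $\{r_0>0\}$ is invariant. If it had full measure, taking logarithms and integrating would give $\int\log(1+r_0)=\lambda(\ph)=0$, which is absurd. So $r_0=0$ a.e.\ and $L(\eps)\to0$.

On sequences supported in $[1,N]$, the form $Q$ is represented with respect to $\|\cdot\|_w$ by the matrix
\[
(A_Nu)_n=(1+a_n)u_n-u_{n+1}-a_nu_{n-1}.
\]
Let $\nu_N(E)$ be the proportion of its eigenvalues which lie below $E$. By \eqref{hardy} and the min-max principle, $N\nu_N(ct^2)\le\#\{1\le n\le N\mid\theta_n\in S_t\}$. Unique ergodicity then gives $\limsup_N\nu_N(E)\le C\sqrt E$ for small $E$, and hence for all $E>0$.

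The three-term recursion for determinants shows that $\det(A_N+\eps)=\prod_{n=1}^N(1+r^{(n)}(\theta_n))$. Since $r_\eps\le r^{(n)}\le r^{(k)}$ for $n\ge k$, Birkhoff's theorem gives $N^{-1}\log\det(A_N+\eps)\to L(\eps)$ for a.e.\ $\theta$. Thus
\[
L(4\eps)-L(\eps)=\lim_{N\to\infty}\int_0^\infty\frac{3\eps\,\nu_N(E)}{(E+\eps)(E+4\eps)}\,dE\le C\sqrt\eps .
\]
Summing this over $\eps/4,\eps/16,\dots$ yields $L(\eps)\le C\sqrt\eps$.

Let $f_\eps=\log(r_\eps/\sqrt\eps)$. The fixed point equation reads
\begin{equation}\label{approx}
f_\eps(\theta)-f_\eps(\theta-\omega)-\log a(\theta)=-\log\Big(1-\frac\eps{r_\eps(\theta)}\Big)-\log\big(1+r_\eps(\theta-\omega)\big).
\end{equation}
Integrating it gives $\int-\log(1-\eps/r_\eps)=L(\eps)$. Hence the right side of \eqref{approx} tends to $0$ in $L^1$. Moreover $\int\eps/r_\eps\le L(\eps)$ and $\int r_\eps\le CL(\eps)$, so that $\int e^{\pm f_\eps}\le C$. In particular, $f_\eps$ converges weakly in $L^2$ to some $f$ along a sequence $\eps\to0$. Then $f-f(\cdot-\omega)=\log a$, and $\int e^{-f}\le C$ by convexity. We take $W=e^{-f}$, and use the weights $w_n=W(\theta_n)$ from now on.

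\step2{The functions $\delta^t/t$ are bounded in measure as $t\downarrow0$.}
Fix $\eta>0$ and let $N=\lfloor\eta/t\rfloor$. Let $G_j$ be the set of $\theta$ with $\theta_n\notin S_t$ for all $|n|\le jN$. The complement of $G_2$ has measure at most $C\eta$. For $\theta\in G_1$, inequality \eqref{hardy} with $u_n=\max\{0,1-|n|/N\}$ gives
\[
\sum_{|n|\le N/2}W(\theta_n)\delta^t(\theta_n)^2\le\frac C{N^2}\sum_{|n|\le N}W(\theta_n).
\]
Integrate over $G_1$, and note that $G_2\subseteq G_1+n\omega$ for $|n|\le N$. This gives $\int_{G_2}W\,(\delta^t/t)^2\le C\eta^{-2}$. Since $W>0$ and $\eta$ is arbitrary, the claim follows.

\step3{Let $h'$ be the right derivative of $h$ in the direction $v$. There is a measurable $Y$ with $Y(\theta+\omega)-Y(\theta)=W(\theta)h'(\theta)$ a.e.}
By (H1), $h'$ exists outside $S$. Put $Z_t(\theta)=W(\theta-\omega)\delta^t(\theta)/t$. By \eqref{id},
\[
Z_t(\theta)-Z_t(\theta+\omega)=W(\theta)\,\frac{b^t(\theta)+h(\theta+tv)-h(\theta)}t .
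\]
By Step 2, the right side tends to $Wh'$ in measure. So for each $n$, the $n$-th Birkhoff sum of $Wh'$ is the limit in measure of $Z_t-Z_t(\cdot+n\omega)$. Again by Step 2, these sums are bounded in measure uniformly in $n$. The theorem of Moore and Schmidt \cite{MS} (see also \cite{AW}) states that, over an ergodic automorphism of a probability space, a real measurable function with this property is a measurable coboundary.

\step4{The contradiction.}
Write $\tilde\theta=\theta+tv$ and define
\[
\Theta_t(\theta)=\big(W(\theta-\omega)-W(\tilde\theta-\omega)\big)\frac{\delta^t(\theta)}t+Y(\theta)-Y(\tilde\theta).
\]
Translation is continuous in measure, so Step 2 shows that $\Theta_t\to0$ in measure. We apply \eqref{id} twice, the second time with the roles of the two orbits exchanged. Together with Step 3 this gives
\begin{align*}
t\big(\Theta_t(\theta)-\Theta_t(\theta+\omega)\big)={}&W(\theta)\big(b^t(\theta)+h(\tilde\theta)-h(\theta)-th'(\theta)\big)\\
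&+W(\tilde\theta)\big(b^{-t}(\tilde\theta)+h(\theta)-h(\tilde\theta)+th'(\tilde\theta)\big).
\end{align*}
If $\theta\notin S_{2t}$, then by (H1) this is at least $W(\theta)(b^t(\theta)-Mt^2)+W(\tilde\theta)(b^{-t}(\tilde\theta)-Mt^2)$.

Let $N=\lfloor\eta/t\rfloor$, with $\eta>0$ so small that $\theta_0,\dots,\theta_{N-1}\notin S_{2t}$ for a set of $\theta$ of measure at least $1/2$. For such $\theta$, sum over $\theta_0,\dots,\theta_{N-1}$ and apply (H2) to both terms, with $u$ the indicator function of $[0,N)$. The result is
\[
\Theta_t(\theta)-\Theta_t(\theta_N)\ge(M'-M)\,t\sum_{n=0}^{N-1}W(\theta_n)-Ct\sum_{n\in\{-1,N-1\}}\big(W(\theta_n)+W(\tilde\theta_n)\big).
\]
As $t\downarrow0$, the left side tends to $0$ in measure. By the ergodic theorem, the right side tends in measure to $(M'-M)\eta\int W>0$. This is impossible.
\end{proof}

\section{The arithmetic transition: Proof of Theorem \ref{Bthm}}\label{transition}

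We follow the usual pattern of localisation proofs (compare \cite{JK1,JK2}), with weights in the place of eigenfunctions. Let $\ph_m(\theta)$ be the value at time $0$ of the orbit over $\theta$ which equals $R$ at time $-m$. Let $\psi_m(\theta)$ be the value at time $0$ of the orbit over $\theta$ which equals $0$ at time $m$. These functions are continuous, $\ph_m\downarrow\ph$ and $\psi_m\uparrow\psi$.

In this section $q$ is a continued fraction denominator of $\omega$ and $\tau=1/(4q)$. A time $n$ is a \emph{visit} if $\|\theta_n\|<\tau$. By \eqref{cf}, distinct visits are at least $q$ apart.

\subsection{The shape of the weights}

\begin{lem}\label{shape}
Let $x$ be an orbit in $K$ and suppose that $[0,l)$ contains no visit, where $l\le4q$. Then there is $s\in[0,l]$ such that, uniformly as $q\to\infty$,
\[
\log(w_n/w_0)=-\lambda^+\min\{n,s\}+\lambda^-\max\{n-s,0\}+o(q)\qquad(0\le n\le l).
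\]
\end{lem}

\begin{proof}
Consider the orbits $y_n=\ph_n(\theta_n)$ and $z_n=\psi_{l-n}(\theta_n)$. They satisfy $z_n<x_n<y_n$. Let $\bar\ph_n$ and $\bar\psi_n$ be the means of $\ph$ and $\psi$ over $[\theta_n-\tau,\theta_n+\tau]$. By Jensen's inequality for $F$ and for $h$, both are subsolutions on $[0,l]$. Since $y_0=R$ and $z_l=0$, it follows that $y_n\ge\bar\ph_n$ and $z_n\le\bar\psi_n$.

Fix $m$. For $n\ge m$ we have $\bar\ph_n\le y_n\le\ph_m(\theta_n)$. No point lies in more than five of the arcs $[\theta_n-\tau,\theta_n+\tau]$, and $\ph_m$ is uniformly continuous. Hence
\[
\sum_{n=m}^l|\ph_m(\theta_n)-y_n|\le Cq\int(\ph_m-\ph)+o(q).
\]
Apply the uniform ergodic theorem to $\log F'\circ\ph_m$ and then let $m\to\infty$. This gives $\sum_{n\in I}\log F'(y_n)=-\lambda^-|I|+o(q)$, uniformly over intervals $I\subseteq[0,l]$. In the same way, $\sum_{n\in I}\log F'(z_n)=\lambda^+|I|+o(q)$.

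Now let $\rho_n=(x_n-z_n)/(y_n-z_n)\in(0,1)$. Second divided differences of $F$ with one node in $J$ are bounded above by a negative constant. Therefore
\[
\rho_{n+1}-\rho_n\ge c\,\frac{(x_n-z_n)(y_n-x_n)}{y_n-z_n}\ge\frac c2\min\{x_n-z_n,\,y_n-x_n\}.
\]
So $\rho_n$ increases, and the sum of these minima is bounded. Let $s$ be the first time with $\rho_s\ge1/2$, or $s=l$ if there is none. Up to a bounded total error, $\log F'(x_n)$ agrees with $\log F'(z_n)$ before time $s$ and with $\log F'(y_n)$ afterwards.
\end{proof}

\begin{lem}\label{key}
Let $0<b<\Lambda$. There is $c_0>0$ such that the following holds for all large $q$. If an orbit in $K$ satisfies $w_j\le e^{c_0q}w_0$ for all $|j|\le2q$, then $\|\theta_m\|\le e^{-bq}$ for some $|m|\le q/8$.
\end{lem}

\begin{proof}
Otherwise there is a sequence of counterexamples with $c_0\to0$ and $q\to\infty$. Along a subsequence, $s\mapsto q^{-1}\log(w_{\lfloor sq\rfloor}/w_0)$ converges uniformly on $[-2,2]$ to a Lipschitz function $f\le0$ with $f(0)=0$. We may also assume that the visits, divided by $q$, converge to a $1$-separated set. By Lemma \ref{shape}, $f$ is convex on each complementary interval of this set, with slopes in $\{-\lambda^+,\lambda^-\}$.

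As $f$ is maximal at $0$, there must be a visit $m=o(q)$. Hence $f$ is convex on $[-1,0]$ and on $[0,1]$. The inequalities $f(\pm1)\le0$ now imply
\[
f(\Lambda/\lambda^+)=f(-\Lambda/\lambda^-)=-\Lambda .
\]
Let $u$ be the indicator function of $[-q\Lambda/\lambda^-,q\Lambda/\lambda^+]$. Then $\|u\|_w^2\ge w_0$ and $Q(u)\le e^{-\Lambda q+o(q)}w_0$. Since $\Lambda<\lambda^\pm$, the only visit in the support of $u$ is $m$.

Choose $\{t_-,t_+\}=\{\|\theta_m\|,\tau\}$ such that $0$ is an endpoint of $[\theta_m-t_-,\theta_m+t_+]$. Then $h$ is convex on $[\theta_n-t_-,\theta_n+t_+]$ for every $n$ in the support of $u$. Take \eqref{energy} for orbits over $\theta+t_+$ and $\theta-t_-$, and add the two inequalities with coefficients $t_-$ and $t_+$. The forcing terms have a non-negative sum, so Lemma \ref{Hconvex} gives $t_+t_-\|u\|_w^2\le CQ(u)$. Thus $\|\theta_m\|\le e^{-\Lambda q+o(q)}$, a contradiction.
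\end{proof}

\subsection{Proof of part (a)}

We first find an orbit in $K$ whose weights attain their supremum. The open sets $\{\ph-\psi<\eta\}$ contain points $\theta$ which are Birkhoff-typical for $\ph$ and $\psi$. For such $\theta$, consider the sequence which equals $\ph(\theta_n)$ for $n\le0$ and $\psi(\theta_n)$ for $n>0$. Its weights tend to zero in both directions, so they have a maximum. Shift this maximum to time $0$ and let $\eta\to0$. A limit point is an orbit in $K$ with $w_n\le w_0$ for all $n$.

Consider any orbit with this property and fix $b\in(\kappa(\omega),\Lambda)$. For large $k$ we have $e^{-bq_k}<1/(4q_{k+1})$, and Lemma \ref{key} provides $|m_k|\le q_k/8$ with $\|\theta_{m_k}\|\le e^{-bq_k}$. By \eqref{cf}, $m_{k+1}=m_k$ for large $k$. So the orbit passes through the fibre over $0$. After a shift we may assume that $\theta=0$ and $\sup w_n=1$.

Let $k$ be large. If $q_k/8<|n|<q_{k+1}/2$, then by \eqref{cf} and Lemma \ref{key} there is $j$ with $|j-n|\le2q_k$ and $w_j>e^{c_0q_k}w_n$. Starting from $q_k/4\le|n|<q_{k+1}/4$, we can take at least $|n|/(4q_k)$ such steps in succession. Hence $w_n\le e^{-c_0|n|/4}$ for all large $|n|$, and we have a sink-source-orbit.

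If $\tilde x$ is another orbit in $K$ over $0$, summing \eqref{id} over $\Z$ gives $\sum w_nb_n=0$. Thus $\ph(0)=\psi(0)$. Finally, the weights of any sink-source-orbit attain their supremum, so it passes through the fibre over $0$. This proves uniqueness. \qed

\subsection{Proof of part (b)}

The argument is a nonlinear version of Gordon's lemma \cite{Go}. Suppose that an orbit $x$ in $K$ has summable weights. Compare it with $\tilde x_n=x_{n+q}$, whose weights are $w_{n+q}$. Summing \eqref{id} over $\Z$, and doing the same with the orbits exchanged, we obtain
\[
\sum(w_n+w_{n+q})\delta_n^2\le C\|q\omega\| .
\]
We have $F'(\ph_m(\theta_n))\le a_n\le F'(\psi_m(\theta_n))$ for all $m$. The uniform ergodic theorem therefore gives $w_{\pm j}\ge e^{-\lambda^\pm j-o(j)}$ as $j\to\infty$. Consequently $w_n+w_{n+q}\ge e^{-\Lambda q-o(q)}$ for $-q<n\le0$. As $\kappa(\omega)>\Lambda$, the sum $\sum_{-q<n\le0}|\delta_n|$ tends to $0$ along a sequence of denominators. Then
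\begin{equation}\label{gordon}
\frac{w_{-q}w_q}{w_0^2}=\prod_{-q<n\le0}\frac{a_n}{a_{n+q}}
\end{equation}
tends to $1$, which contradicts summability. \qed

\section{Construction of sink-source-orbits: Proof of Theorem \ref{Cthm}}\label{strong}

As in \cite{J}, we construct longer and longer finite sink-source-orbits by comparing orbits at close returns. The shrinking critical regions are in the spirit of \cite{Yo,Bj,Fu}. The recursive bookkeeping of those proofs is replaced by the choice of a shortest interval.

Put $\eps=1/200$ and $\mu=\alpha^{-1/2+5\eps}$. Constants depend only on $L_1$, $L_2$ and $B$. We take $\gamma$ small and $\alpha$ large in terms of them. Condition \eqref{S} implies $\gamma>1/\alpha$ and $1/2\le\beta_c\le1+\gamma$. Since $1-\gamma-(1+\gamma)(1-3\gamma)\ge\gamma$, orbits for $\beta=\beta_c$ satisfy
\begin{equation}\label{basic}
\theta_n\notin U\text{ and }x_n\ge1/\alpha\quad\Longrightarrow\quad x_{n+1}\ge\gamma .
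\end{equation}

\subsection{Finite sink-source-orbits}

Call $\theta\in U$ \emph{critical of order $N$} if there is an orbit $(x_n)_{-N<n\le N+1}$ in $X$ over $\theta$ such that, for $1\le k\le N$,
\begin{equation}\label{crit}
\#\{-k<n\le0\mid x_n<\gamma\}\le\eps k,\qquad\#\{1\le n\le k\mid x_n>1/\alpha\}\le\eps k .
\end{equation}
The times counted here are called \emph{bad}. If critical points of every order exist, compactness yields a two-sided orbit which satisfies \eqref{crit} for all $k$. By \eqref{S}, this is a sink-source-orbit.

\begin{lem}\label{sep}
Two critical points of order $N\ge1$ are at distance at most $\alpha^{-N/10}$.
\end{lem}

\begin{proof}
Let $\bar x$ be any sequence in $X$ which satisfies \eqref{crit} with $2\eps$ in place of $\eps$. For $\bar\theta\in\T^1$ put $r_n=\bar x_{n+1}-F(\bar x_n)+h(\bar\theta_n)$. Let $y$ be an orbit in $K$ over $\bar\theta$ and let $e_n=y_n-\bar x_n$, with positive and negative parts $e_n^\pm$. Put $A_n=\alpha^2$ at bad times and $A_n=\alpha^{-1/2}$ otherwise. By \eqref{S},
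\[
e_{n+1}\le A_ne_n^+-r_n\quad(n\le0),\qquad e_n^-\le A_n(e_{n+1}^-+|r_n|)\quad(n\ge1).
\]
The products of the $A_n$ over $(-k,0]$ and over $[1,k]$ are at most $\mu^k$. Comparing the resulting upper and lower bounds for $e_1$, we obtain
\begin{equation}\label{defect}
r_0\le6\mu^N+\sum_{-N<n\le N,\ n\ne0}\mu^{|n|}|r_n| .
\end{equation}

\emph{Sharp peak.} Let $\bar x$ be the orbit which belongs to a critical point $\theta$, and let $\bar\theta=0$. Then $r_0\ge L_2\|\theta\|/2$ and $|r_n|\le2L_1\|\theta\|$. So \eqref{defect} gives $\|\theta\|\le C\mu^N$, which suffices.

\emph{Quadratic peak.} Write the two critical points as $\bar\theta\pm s$ with $\bar\theta\in U$ and $s\ge0$. Let $x$ and $\tilde x$ be their orbits and $\bar x=(x+\tilde x)/2$. We now call a time bad if it is bad for $x$ or for $\tilde x$. Put $\varrho_n=\frac12(F(x_n)+F(\tilde x_n))-F(\bar x_n)$. Then $r_0\ge L_2s^2/4-|\varrho_0|$ and $|r_n|\le L_1s^2+|\varrho_n|$. So \eqref{defect} gives
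\begin{equation}\label{s2}
s^2\le C\mu^N+C\sum_{-N<n\le N}\mu^{|n|}|\varrho_n| .
\end{equation}
For $n\le0$ put $k=1-n$ and $D_k=|x_n-\tilde x_n|$. For $n\ge1$ put $k=n$ and $D_k=|F(x_n)-F(\tilde x_n)|$. On either side, $D_N\le3$ and $D_k\le AD_{k+1}+Cs$. Here $A=\alpha^2$ if the time with index $k+1$ is bad, and $A=\alpha^{-1/2}$ otherwise. The product of these factors over the indices $k+1,\dots,j$ is at most $\alpha^{5\eps k}\mu^{j-k}$. Therefore
\[
D_k\le C\alpha^{5\eps k}(s+\mu^{N-k}).
\]
By \eqref{quad}, $|\varrho_n|$ is at most $\alpha^{-1/2}D_k^2$ at good times $n\le0$, at most $\alpha^{1/10}D_k^2$ at good times $n\ge1$, and at most $\alpha^8D_k^2$ at bad times. A bad time has $\eps k\ge1$. In all cases,
\[
\mu^{|n|}|\varrho_n|\le\mu^k\alpha^{1/10+9\eps k}D_k^2\le C\alpha^{-k/4}\big(s^2+\mu^{2(N-k)}\big).
\]
Inserting this in \eqref{s2} gives $s^2\le C\alpha^{-N/4}$, which again suffices.
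\end{proof}

\subsection{Depths of returns}

Fix $\theta^*\in U$ and an integer $P\ge1$. The \emph{depth} $\ell(\theta)$ is $0$ if $\theta\notin U$. For $\theta\in U$, it is the largest integer $p\in[1,P]$ such that $p=1$ or $\|\theta-\theta^*\|\le\alpha^{-p}$. Given a base orbit and a finite set $I\subset\Z$, write $\ell(I)=\sum_{n\in I}\ell(\theta_n)$.

\begin{lem}\label{depth}
For every $\theta$ and every non-empty finite interval $I\subset\Z$,
\[
\ell(I)-\max_{n\in I}\ell(\theta_n)\le\tfrac14\eps^2(|I|-1).
\]
\end{lem}

\begin{proof}
We first show that $\sum_{n=1}^N\log(2/\|n\omega\|)\le2(B+5)N$. Let $q$ be the largest denominator with $q\le N$. Split $[1,N]$ into at most $2N/q$ blocks of length at most $q$. Within a block the points $n\omega$ are $1/(2q)$-separated. So the $i$-th closest to $0$ has distance at least $(i-1)/(4q)$, and the closest has distance at least $\|q\omega\|\ge e^{-Bq}$. Each block thus contributes at most $(B+5)q$.

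Among the times in $I$ with $\theta_n\in U$, if there are any, let $m$ minimise $\|\theta_m-\theta^*\|$. Every other such time $n$ satisfies
\[
\ell(\theta_n)\le1+\frac{\log(2/\|(n-m)\omega\|)}{\log\alpha}.
\]
By \eqref{B}, these times are at least $B^{-1}\log(1/\operatorname{diam}U)$ apart, and $\operatorname{diam}U\le C\sqrt\gamma$. The lemma follows by summation, for small $\gamma$ and large $\alpha$.
\end{proof}

An interval $I\subset\Z$ is \emph{heavy} if $\ell(I)>\eps|I|$. A finite family of intervals has a subfamily with the same union which covers no point more than twice. So a finite union $H$ of heavy intervals satisfies
\begin{equation}\label{cover}
|H|\le2\ell(H)/\eps .
\end{equation}
For integers $a<b$, call $[a,b]$ \emph{admissible} if no initial and no final segment of $[a,b)$ is heavy. Call it \emph{blocked} if some orbit $(x_n)_{a\le n\le b}$ in $X$ has $x_a\ge1/\alpha$ and $x_b<\gamma$.

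\begin{lem}\label{blocked}
Over every $\theta$ there is a blocked admissible interval.
\end{lem}

\begin{proof}
By Lemma \ref{depth}, $\ell(I)\le P+\eps^2|I|/4$, so heavy intervals have length at most $2P/\eps$. By \eqref{cover}, those which meet a given interval of large length $N$ cover at most $2P/\eps+3\eps N/2<N/3$ times. Hence there are times $n_1<n_2<\dots$ with bounded gaps such that neither $n_i-1$ nor $n_i$ lies in a heavy interval. Each $[n_i,n_{i+1}]$ is admissible.

Suppose that none of these intervals is blocked. Then the orbit which starts from $1/\alpha$ at time $n_i$ is at least $\gamma$ at time $n_{i+1}$. Indeed, it cannot end in $[0,\gamma)$. If it ended below $0$, some starting value in $[1/\alpha,3]$ would end exactly at $0$, because the orbit of $3$ stays above $\ph$; this is excluded as well.

The gaps are bounded and $\gamma>1/\alpha$. By uniform continuity, there is $\beta>\beta_c$ for which all these orbits still end above $1/\alpha$. Then $T_\beta$ has a forward orbit in $X$, contradicting the definition of $\beta_c$.
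\end{proof}

\subsection{The induction}

Let $[a,b]$ be a shortest blocked admissible interval over some $\theta$, and let $x$ be a corresponding orbit. Let $m\in[a,b)$ maximise the depth, and put $p=\ell(\theta_m)$. By \eqref{basic}, $p\ge1$. We claim that
\begin{equation}\label{claim}
\theta_m\text{ is critical of order }10(p+1).
\end{equation}
Admissibility gives $\min\{m-a,\,b-m-1\}\ge p/\eps-1\ge10(p+1)$.

Let $k\le10(p+1)$, and suppose that $m-k<n\le m$ and $x_n<\gamma$. Then $[a,n]$ is blocked and shorter than $[a,b]$, so it is not admissible. Hence $[i,n)$ is heavy for some $i\ge a$. Lemma \ref{depth}, applied to $[i,m]$, gives $\eps(n-i)<\eps^2(m-i)/4$, and so $n-i<k$. Thus all heavy intervals obtained in this way lie in $[m-2k,m)\cap[a,m)$. By Lemma \ref{depth} and \eqref{cover}, they cover at most $\eps k$ times, and these include $n-1$. This proves the first inequality in \eqref{crit} for the orbit shifted by $m$.

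Similarly, if $m<n\le m+k$ and $x_n>1/\alpha$, then $[n,b]$ is blocked. So $[n,j)$ is heavy for some $j\le b$. Lemma \ref{depth}, applied to $[m,j)$, shows that this interval lies in $(m,m+2k]$, and the same count applies. This proves \eqref{claim}.

We now show by induction that there is a critical point of order $10(P+1)$ for every $P\ge1$. For $P=1$, use \eqref{claim} with any $\theta^*\in U$. For $P\ge2$, let $\theta^*$ be critical of order $10P$. If $p<P$, then $\theta^*$ and $\theta_m$ are both critical of order $10(p+1)$. Lemma \ref{sep} then gives $\|\theta_m-\theta^*\|\le\alpha^{-(p+1)}$, which contradicts $\ell(\theta_m)=p$. So $p=P$, and \eqref{claim} completes the induction. This proves Theorem \ref{Cthm}. \qed

\section{Liouvillean rotation numbers: Proof of Theorem \ref{D}}\label{liouville}

In this section $q$ runs through a sequence of denominators with $q^{-1}\log\|q\omega\|\to-\infty$.

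\subsection{Proof of part (a)}

Suppose that $x$ is a sink-source-orbit in $X$, and choose $A>\max|\log F'|$. The differences $\delta_n=x_{n+q}-x_n$ satisfy
\[
\delta_{n+1}=F'(\xi_n)\delta_n+O(\|q\omega\|)
\]
with $\xi_n$ between $x_n$ and $x_{n+q}$.

If $|\delta_0|\le e^{-2Aq}$ for infinitely many $q$, then $\max_{-q\le n<0}|\delta_n|\to0$ along these $q$. The averages of $\log F'(x_n)$ over $[-q,0)$ and $[0,q)$ then differ by $o(1)$. This is impossible for a sink-source-orbit.

So $|\delta_0|>e^{-2Aq}$ for large $q$. Fix $k$. By induction on $n$, we have $\delta_{n+1}/\delta_n=F'(\xi_n)(1+o(1))$ uniformly for $0\le n<kq$. In particular, these $\delta_n$ have the same sign, and telescoping gives $\sum_{0\le n<kq}|\delta_n|\le Rq$. If $\varpi$ is a concave modulus of continuity of $\log F'$, it follows that
\[
\frac1{kq}\sum_{n=0}^{kq-1}\log F'(x_n)\le\frac{2A}k+\varpi\Big(\frac Rk\Big)+o(1).
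\]
As $k$ is arbitrary, the lower forward exponent is not positive, a contradiction. \qed

\subsection{Proof of part (b)}

Let $\Gamma(g)=\int(\ph-\psi)^2$, evaluated at $\beta_c(g)$. By Baire's theorem it suffices to show that $\{\Gamma<\eta\}$ is open and dense in $\mathcal G$ for every $\eta>0$. For density we make the collision occur on all fibres at once for a rational approximant. A related flattening of tangencies is used for cocycles in \cite{WY}.

\step1{Openness.}
By compactness, $\beta_c$ is upper semi-continuous in $g$. For $t\in(0,1)$, the function $(1-t)\ph+tR/2$ is a subsolution at the parameter $(1-t)\beta_c(g)$ for all forcing functions near $g$. So $\beta_c$ is continuous. Hence limits of orbits in the sets $K$ of nearby forcing functions lie in $K$. By Fatou's lemma, $\Gamma$ is upper semi-continuous.

\step2{The perturbation.}
Fix $L\in(L_2,L_1)$. Given an element of $\mathcal G$, interpolate it linearly on a fine partition which contains the corners of the right side of \eqref{sharp}. Then take a convex combination which gives a small weight to $\max\{1-4\gamma,1-L\|\theta\|\}$. This produces a dense set of positive, piecewise affine $g_0\in\mathcal G$ with the following property: every $g$ with $g(0)=1$ which is close enough to $g_0$ in the Lipschitz norm belongs to $\mathcal G$.

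Fix such a $g_0$, with set of corners $S$, and put $h_0=\beta_c(g_0)g_0$. For the convergents $\omega_k=p_k/q_k$ define
\[
\sigma_k(\theta)=\max_x\min_n\big(F(x_n)-x_{n+1}-h_0(\theta+n\omega_k)\big),
\]
where $x$ runs through the $q_k$-periodic sequences in $X$. The function $\sigma_k$ is Lipschitz and $1/q_k$-periodic. By joint concavity in $(\theta,x)$, it is concave between consecutive points of $S+\Z/q_k$.

Further, $\sigma_k\to0$ uniformly. For the lower bound, use the values of a mollification of $\ph$ and apply Jensen's inequality. For the upper bound, a positive limit value would produce, by compactness, a subsolution for $\omega$ and some $\beta>\beta_c(g_0)$.

For large $k$ we thus have $h_0+\sigma_k\ge c>0$, so all maximisers lie in a fixed compact interval $J\subset(0,R)$. At a maximiser $x$, the Lagrange multiplier rule provides periodic $w_n\ge0$, with sum $1$ over a period, such that $w_{n-1}=F'(x_n)w_n$. All $w_n$ are then positive, so the minimum is attained at every $n$. In other words, $x$ is a periodic orbit for the rotation by $\omega_k$ and the forcing $h_0+\sigma_k$, and its weights are periodic.

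By strict concavity, $x$ is the unique maximiser of $\sum w_n(F(x_n)-x_{n+1})$, the sum being taken over a period. Hence the maximiser in the definition of $\sigma_k$ is unique, and $x_n=\chi(\theta+n\omega_k)$ for a continuous function $\chi$. It also follows that
\[
\sigma_k(\theta+t)\le\sigma_k(\theta)-\sum w_n\big(h_0(\theta+t+n\omega_k)-h_0(\theta+n\omega_k)\big).
\]
Let $m_k=\sup_\theta\max_nw_n$. By the last inequality, the upward jumps of $\sigma_k'$ within one period add up to at most $2|S|\operatorname{Lip}(h_0)m_k$. Elsewhere $\sigma_k'$ is non-increasing, and it has mean zero. Therefore $\operatorname{Lip}(\sigma_k)\le Cm_k$.

\step3{We have $m_k\to0$.}
Fix an integer $l$, then a large $q$, and let $k$ be so large that $q_k>lq$ and $\|q\omega_k\|\le2\|q\omega\|$. Suppose that the largest weight is $w_0$ and that $w_0>2/l$. Summing \eqref{id} over a period, with $\tilde x_n=x_{n+q}$, gives $\sum w_n\delta_n^2\le C\|q\omega\|$. For $|n|\le lq$ we have $w_n\ge e^{-Clq}w_0$. So $\sum_{|n|\le lq}|\delta_n|$ is as small as we wish, if $q$ is large enough.

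As in \eqref{gordon}, the ratios $w_{(j-1)q}w_{(j+1)q}/w_{jq}^2$ with $0\le j<l$ are then arbitrarily close to $1$. Since $w_{\pm q}\le w_0$, the same is true of $w_q/w_0$. Hence $w_{jq}\ge w_0/2$ for $0\le j<l$, which contradicts $\sum w_n=1$. Thus $\limsup m_k\le2/l$ for every $l$.

Consequently, if $H_k=h_0+\sigma_k$ and $g_k=H_k/H_k(0)$, then $g_k\in\mathcal G$ for large $k$ and $g_k\to g_0$.

\step4{We have $\liminf\Gamma(g_k)=0$.}
Let $r=|\omega-\omega_k|^{1/2}$, and let $\bar\chi(\theta)$ be the mean of $\chi$ over $[\theta-r,\theta+r]$. Then $\operatorname{Lip}(\bar\chi)\le C/r$, and Jensen's inequality gives
\[
\bar\chi(\theta+\omega)\le F(\bar\chi(\theta))-H_k(\theta)+Cr .
\]
As $g_k\ge c$, it follows that $\beta_c(g_k)g_k\ge H_k-Cr$.

Compare the periodic orbit $x_n=\chi(\theta+n\omega_k)$ with any orbit $\tilde x$ over $\theta$ in the set $K$ which belongs to $g_k$ and $\omega$. For $0\le n<N=\lceil1/r\rceil$, the forcing terms in \eqref{id} satisfy $\tilde h_n-h_n\ge-Cr$. Summation gives $\sum_{n=0}^{N-1}w_n\delta_n^2\le C$, and $w_n\ge e^{-Cq_k}$. Apply this to the orbits on $\ph$ and on $\psi$ and integrate over $\theta$. We obtain
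\[
\Gamma(g_k)\le Ce^{Cq_k}|\omega-\omega_k|^{1/2}.
\]
Since $\kappa(\omega)=\infty$, the right side tends to $0$ along a subsequence. This proves density. \qed

\end{document}
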